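# Thresholds from Thresholds in Nearly Logarithmic Depth: Nested Lattices Outperform Binary Search

Claude

*Autonomous unpublished manuscript*

***Abstract*—In this work, we show that for every fixed $k$, the $(n+1)$-out-of-$(kn+1)$ threshold function has an explicit polynomial-size circuit of depth $O(\log n\log\log n)$ made only of $2$-out-of-$(k+1)$ threshold gates. For $k\ge3$, the best previous bound, explicit or not, was $O(\log^2 n)$. The optimal depth is therefore $(\log n)^{1+o(1)}$. If the fraction of ones in the input differs from $1/k$ by at least $n^{-1/\log\log n}$, the depth drops to $O(\log n)$. The circuits come from a $k$-party protocol that uses layers of nested lattices. Whether depth $O(\log n)$ suffices for all inputs remains open.**

## I. Introduction

Player emulation, introduced by Hirt and Maurer [1], builds a secure protocol for many parties by composing a protocol for a few parties with itself. The composition is described by a circuit of threshold gates without constants, and its cost is exponential in the depth of that circuit. For example, a four-party protocol that tolerates one malicious party acts as a $2$-out-of-$4$ gate. To tolerate $n$ malicious parties out of $3n+1$, one must compute the $(n+1)$-out-of-$(3n+1)$ threshold from such gates. This led Cohen, Damgård, Ishai, Kölker, Miltersen, Raz and Rothblum [2] to ask how much depth is needed to compute the $(n+1)$-out-of-$(kn+1)$ threshold from $2$-out-of-$(k+1)$ gates, and in particular whether $O(\log n)$ is enough.

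For $k\ge3$, the known bounds are far apart. The lower bound is $\Omega(\log n)$. Reference [2] gives an exact circuit of linear depth. It also gives a circuit of logarithmic depth that is correct when the fraction of ones is $\Omega(1/\sqrt{\log n})$ away from $1/k$. Kozachinskiy and Podolskii [3] showed that the optimal depth is, up to a constant factor, the communication complexity of a $k$-party game. They solved the game by binary search, obtained depth $O(\log^2n)$, and left its improvement open. We know of no later improvement.

In this work, we solve the game with $O(\log n\log\log n)$ bits and obtain explicit circuits of that depth. This determines the optimal depth up to a factor $O(\log\log n)$. We do not remove this last factor for the exact function. We do remove it when a gap of $n^{-1/\log\log n}$ is allowed.

The idea comes from the layered nested lattice scheme of He and Yener [4] for the wire-tap channel with a helper. In that scheme, users who cannot coordinate their signals use the same pair of lattices in each layer. The receiver handles their sum modulo the coarse lattice, and the modulus can be undone once the remaining signal is small. Our players likewise announce their counts rounded to a fine lattice and reduced modulo a coarse one. This is much cheaper than announcing the counts themselves.

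Unlike in [4], no power constraint keeps our sum inside the coarse cell. The new observation is that a wrap-around can be turned into progress. If a set that appeared to have a small positive sum turns out to have a large negative one, then its complement has a large positive sum. Each layer checks the layer below with a larger modulus and gains the same amount whether the check succeeds or fails.

We note that computing a sum from separately encoded residues goes back to Körner and Marton [5], and to [6] for lattices. Brodal and Husfeldt [7] exchange a few digits of the counts to find a position where two strings differ, without controlling the direction of the difference. A related trade-off between advancing a search and verifying it appears in [8].

## II. System Model

Fix $k\ge2$, let $n\ge1$, and let $N=kn+1$. Write $[k]=\{1,\dots,k\}$, and let $\mathrm{wt}(z)$ be the number of ones in $z$. Logarithms are to base $2$. Define

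$$\mathcal Z=\{z\in\{0,1\}^N:\mathrm{wt}(z)\le n\}. \tag{1}$$

The function $\mathrm{Th}_N$ equals $0$ on $\mathcal Z$ and $1$ elsewhere.

A *gate* has $k+1$ inputs and outputs $1$ if at least two of them are $1$. A *circuit* consists of such gates and of variables, with no constants or negations. A family of circuits is *explicit* if, for fixed $k$, it can be constructed deterministically in time polynomial in $N$. Explicit circuits thus have polynomial size. Constants in bounds on circuits may depend on $k$.

Since $\mathrm{Th}_N$ depends on all its variables, every circuit for it has depth at least $\log_{k+1}N$.

### A. Relationship with a Communication Game

In the *common zero game*, player $j\in[k]$ holds $x^j\in\mathcal Z$. The players broadcast bits according to a deterministic protocol. They must agree on a coordinate $i$ with

$$x^1_i=\dots=x^k_i=0. \tag{2}$$

Such a coordinate exists because $kn<N$. This game was introduced in [3] and extends the monotone game of Karchmer and Wigderson [9]. Its connection to circuits starts from the following known fact [2], [3].

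*Lemma 1:* A circuit that vanishes on $\mathcal Z$ computes $\mathrm{Th}_N$.

*Proof:* Suppose a gate outputs $0$ on each of $k$ vectors. Each vector sets at most one of the $k+1$ inputs of the gate to $1$, so some input is $0$ on all $k$ vectors. Descending to a variable, we see that any $k$ vectors on which the circuit vanishes have a common zero.

If $\mathrm{wt}(z)\ge n+1$, then $z$ has at most $(k-1)n$ zeros. These can be covered by the ones of $k-1$ vectors in $\mathcal Z$. Hence the circuit cannot vanish on $z$. ■

### B. Two Players

For $k=2$, the function $\mathrm{Th}_N$ is majority, and logarithmic depth is known. It follows from Valiant's probabilistic construction [10], and it was made explicit in [3] using the sorting network of [11]. Neither argument is known to extend to three players. Our scheme uses neither and applies to every $k\ge2$.

### C. Binary Search

The protocol of [3] maintains a set of coordinates whose size exceeds the total number of ones that the players have in it. The players halve the set, announce their counts, and keep a half with the same property. There are $O(\log N)$ steps, each costing $O(\log N)$ bits per player. We record the previous results below. Only the second is used in the sequel, in Section III-E.

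*Theorem 1 ([3], [2]):* For every fixed $k\ge2$:

1) $\mathrm{Th}_N$ has an explicit circuit of depth $O(\log^2N)$.
2) For some constant $c_k$, there is an explicit circuit of depth $O(\log N)$ that equals $\mathrm{Th}_N(z)$ whenever $|\mathrm{wt}(z)/N-1/k|\ge c_k/\sqrt{\log N}$.

## III. The Achievable Scheme

### A. Results on Nested Lattices

*1) Readings:* Identify coordinate $i$ with the cell $C_i=[(i-1)/N,\,i/N)$. For a half-open interval $J\subseteq[0,1)$ of length $|J|$, let

$$\mu_j(J)=\sum_{i=1}^N|J\cap C_i|\left(\frac1k-x^j_i\right),\qquad \mu(J)=\sum_{j=1}^k\mu_j(J). \tag{3}$$

Player $j$ knows the additive function $\mu_j$. If $\mu(J)>0$, then $J$ meets a cell that satisfies (2). Our aim is to find such a $J$ of length at most $1/N$.

Throughout, a *step* $\theta$ and a *modulus* $M\ge\theta$ are powers of two, possibly with negative exponents. Thus $M\mathbf Z\subseteq\theta\mathbf Z$ is a nested lattice pair. Residues modulo $M$ are taken in $[0,M)$. For a set $U$, we write "$y\in U \pmod M$" for $y\in U+M\mathbf Z$.

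To *read* the pair $(J,\theta)$ modulo $M$, each player announces

$$r_j(J,\theta;M)=\theta\left\lfloor \mu_j(J)/\theta\right\rfloor \bmod M. \tag{4}$$

This costs $\log(M/\theta)$ bits per player. Everyone then computes

$$v(J,\theta;M)=\Big(\sum_{j=1}^k r_j(J,\theta;M)\Big)\bmod M. \tag{5}$$

If $J$ is empty, all residues are set to $0$ without communication.

*Lemma 2:* The residues of each player $j$ satisfy the following relations.

(a) If $\theta\le M'\le M$, then $r_j(J,\theta;M)\equiv r_j(J,\theta;M')\pmod{M'}$.

(b) If $\theta\le\theta'\le M$, then $r_j(J,\theta;M)-r_j(J,\theta';M)\in[0,\theta')\pmod M$.

(c) If $J$ is the disjoint union of $J_1,\dots,J_m$, then for any steps $\theta,\theta_1,\dots,\theta_m\le M$,

$$\sum_{a=1}^m r_j(J_a,\theta_a;M)-r_j(J,\theta;M)\in\Big(-\sum_{a=1}^m\theta_a,\ \theta\Big)\pmod M. \tag{6}$$

*Proof:* Part (a) holds because $M\mathbf Z\subseteq M'\mathbf Z$. For (b), the inclusion $\theta'\mathbf Z\subseteq\theta\mathbf Z$ gives, for every real $y$,

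$$\theta'\lfloor y/\theta'\rfloor\le\theta\lfloor y/\theta\rfloor\le y<\theta'\lfloor y/\theta'\rfloor+\theta'.$$

Part (c) follows from the additivity of $\mu_j$, since rounding down with step $\theta$ loses an amount in $[0,\theta)$. ■

Summing over $j$ gives the same relations for $v$, with the endpoints of the error intervals multiplied by $k$.

*2) Good Pairs:* Call $(J,\theta)$ *$M$-good* if

$$k\theta\le v(J,\theta;M)\le 3M/4. \tag{7}$$

A good pair has a nonempty interval. Goodness is a statement about residues only. It does not imply $\mu(J)>0$ unless $M$ is large, and we will not use any such implication until the end of the protocol.

*Lemma 3:*

(a) If $\theta\le\theta'$ and $2k\theta'\le v(J,\theta;M)\le3M/4$, then $(J,\theta')$ is $M$-good.

(b) If $v(J_1,\theta;M)+v(J_2,\theta;M)\in[2k\theta,\,M/2]\pmod M$, then $(J_1,\theta)$ or $(J_2,\theta)$ is $M$-good.

*Proof:* For (a), Lemma 2(b) shows that $v(J,\theta';M)$ is congruent to $v(J,\theta;M)-e$ for some $e\in[0,k\theta')$. This number lies in $[k\theta',3M/4]$, so it equals $v(J,\theta';M)$.

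For (b), the value $v$ of a pair that is not good lies in $(-M/4,\,k\theta)$ modulo $M$. If neither pair is good, the sum lies in $(-M/2,\,2k\theta)$ modulo $M$. This interval and $[2k\theta,M/2]$ are disjoint subsets of $(-M/2,M/2]$, which is a contradiction. ■

### B. The Layered Procedure

Let $B$ be the least power of two with $B\ge20k$. We measure progress by

$$\Phi(J,\theta)=\theta/|J|^3. \tag{8}$$

Both a shorter interval and a larger step increase $\Phi$.

*Theorem 2:* For each $L\in\{1,2,4,\dots\}$ there is a procedure $\mathcal P_L$ with the following property. Let $M=B2^L\eta$, and let $(I,\eta)$ be $M$-good. Then $\mathcal P_L(I,\eta)$ returns an $M$-good pair $(I',\eta')$ such that

$$\Phi(I',\eta')\ge2^L\,\Phi(I,\eta),\qquad 4^{-L}\eta\le\eta'\le2^L\eta. \tag{9}$$

Moreover, $I'\subseteq I$, and the endpoints of $I'$ lie on the grid that divides $I$ into $2^L$ equal parts. The number of bits sent is at most

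$$21kL(1+\log L)+14kL\log B. \tag{10}$$

*Proof:* We use induction on $L$. Every call begins by reading its argument modulo its own modulus $M$.

*When $L=1$.* Here $M\ge40k\eta$. Let $v=v(I,\eta;M)$.

If $v\ge4k\eta$, read and return $(I,2\eta)$. This pair is good by Lemma 3(a), and $\Phi$ doubles.

Otherwise $k\eta\le v<4k\eta$. Let $I_1,I_2$ be the two halves of $I$, and read both with step $\eta/4$. By Lemma 2(c),

$$v(I_1,\eta/4;M)+v(I_2,\eta/4;M)\in(k\eta/2,\ 5k\eta)\pmod M. \tag{11}$$

By Lemma 3(b), one of the two pairs is good. Return the first good one. The step is divided by $4$ and the cube of the length by $8$, so $\Phi$ again doubles. The remaining assertions about the returned pair are immediate.

*When $L\ge2$.* Let $H=L/2$. The procedure starts from $(J,\theta)=(I,\eta)$, performs two rounds, and returns the resulting pair. Each round replaces the current $M$-good pair $(J,\theta)$ by an $M$-good pair $(\tilde J,\tilde\theta)$ such that

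$$\Phi(\tilde J,\tilde\theta)\ge2^H\Phi(J,\theta),\qquad 4^{-H}\theta\le\tilde\theta\le2^H\theta. \tag{12}$$

In addition, $\tilde J\subseteq J$ has its endpoints on the grid that divides $J$ into $2^H$ equal parts. Two such rounds give (9) and the grid property.

To describe a round, put

$$\theta^+=2^H\theta,\qquad M'=B\theta^+. \tag{13}$$

Note that $M'$ is the modulus used by $\mathcal P_H(J,\theta)$. In both rounds $\theta\le2^H\eta$, and hence

$$20k\theta^+\le M'\le M. \tag{14}$$

Let $v_J=v(J,\theta;M)$, which has already been read.

*Case 1: $v_J\ge2k\theta^+$.* Read and take $(J,\theta^+)$. It is $M$-good by Lemma 3(a), and it satisfies (12).

If Case 1 does not apply, then $k\theta\le v_J<2k\theta^+$. By (14) and Lemma 2(a), we have $v(J,\theta;M')=v_J$, so $(J,\theta)$ is $M'$-good. Call $\mathcal P_H(J,\theta)$ and let $(T,\tau)$ be the result. By induction, this pair is $M'$-good and satisfies (12). In particular, $\tau\le\theta^+$.

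Now read $(T,\tau)$ modulo $M$, and let $v_T=v(T,\tau;M)$. By Lemma 2(a),

$$v_T=v(T,\tau;M')+aM'$$

for an integer $a$ with $0\le a\le M/M'-1$. Since $(T,\tau)$ is $M'$-good, it follows that

$$k\tau\le v_T\le M-M'/4. \tag{15}$$

*Case 2: $v_T\le3M/4$.* Then $(T,\tau)$ is $M$-good, and we take it.

*Case 3: $v_T>3M/4$.* This is the wrap-around. By (15),

$$u:=M-v_T\in[M'/4,\ M/4). \tag{16}$$

Let $J_1$ and $J_2$ be the parts of $J$ to the left and to the right of $T$. Read both modulo $M$ with step $\theta^+$. Applying Lemma 2(c) to $J=J_1\cup T\cup J_2$, we obtain

$$v(J_1,\theta^+;M)+v(J_2,\theta^+;M)\equiv v_J+u+e\pmod M \tag{17}$$

for some $e\in(-3k\theta^+,\,k\theta^+)$. From (14), (16) and $0\le v_J<2k\theta^+$,

$$2k\theta^+\le \frac{M'}4-3k\theta^+\le v_J+u+e\le\frac M4+3k\theta^+\le\frac M2. \tag{18}$$

By Lemma 3(b), one of $(J_1,\theta^+)$ and $(J_2,\theta^+)$ is $M$-good. Take the first good one. Its interval is contained in $J$ and its step is $2^H\theta$, so (12) holds. Its endpoints are endpoints of $J$ or of $T$, so they lie on the required grid. This completes the round.

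*Communication.* Apart from its recursive calls, a call to $\mathcal P_L$ makes at most seven readings. Each has step at least $4^{-L}\eta$, and so costs at most $k(3L+\log B)$ bits. For each $\ell\in\{1,2,4,\dots,L\}$, the recursion contains at most $L/\ell$ calls to $\mathcal P_\ell$. The total is at most

$$\sum_{\ell}\frac L\ell\cdot7k(3\ell+\log B), \tag{19}$$

which is bounded by (10). ■

*Remark 1:* A recursive call whose answer is rejected is never repeated, because Case 3 gains as much as Case 2. This is why two calls per layer suffice.

### C. When the Modulus Is Large

We now run the procedure with a modulus so large that the final residue determines the sign of $\mu$.

*Theorem 3:* For all $k\ge2$ and $n\ge1$, the common zero game has a deterministic protocol with

$$O\big(k\log N\,(\log\log N+\log k)\big) \tag{20}$$

bits of communication. The implied constant is absolute.

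*Proof:* Let $\eta_0$ be the largest power of two not exceeding $1/(kN)$. Let $L$ be the least element of $\{1,2,4,\dots\}$ with $2^L\eta_0\ge N^2$. Since $k<N$, we have $L=O(\log N)$. Put $M=B2^L\eta_0$, so that $M\ge20kN^2$.

Every player has $1/(kN)=1/k-n/N\le\mu_j([0,1))\le1/k$. Therefore

$$r_j([0,1),\eta_0;M)\in[\eta_0,\ 1/k]. \tag{21}$$

Summing over $j$ shows that $([0,1),\eta_0)$ is $M$-good. Run $\mathcal P_L$ on this pair. Let $(I,\eta)$ be the result, and let $v=v(I,\eta;M)$. By (9),

$$N^2|I|^3\le\eta\le M/(20k). \tag{22}$$

Since $-1\le\mu_j(I)\le|I|/k$, we have

$$r_j(I,\eta;M)\in(-1-\eta,\ |I|/k]\pmod M. \tag{23}$$

Also $k+k\eta\le M/10$. Summing (23) thus shows that $v$ is congruent modulo $M$ to a number in $(-M/4,\,|I|]$. As $k\eta\le v\le3M/4$, that number is $v$ itself. Hence $\eta\le v\le|I|$, and (22) gives $|I|\le1/N$.

The interval $I$ therefore meets at most two cells. Each player announces its bits in these cells, which determine $\mu_j(I)$. The number $\sum_j\eta\lfloor\mu_j(I)/\eta\rfloor$ lies in $(-M/4,\,|I|]$ and is congruent to $v$, so it equals $v$. Consequently

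$$\mu(I)\ge v>0. \tag{24}$$

One of the announced cells satisfies (2), and the players output it. The cost is at most (10) plus $2k$, which gives (20). ■

### D. When the Circuit Must Be Exact

By the equivalence in [3], Theorem 3 already implies that circuits of depth $O(\log N\log\log N)$ exist. We show that they can also be made explicit.

A *protocol graph* is a rooted directed acyclic graph in which every node $u$ is associated with sets $A_1(u),\dots,A_k(u)\subseteq\mathcal Z$, subject to the following conditions.

1) At the root, all $k$ sets equal $\mathcal Z$.
2) An inner node $u$ has a speaker $s$ and children $u_0,u_1$. They satisfy $A_s(u)\subseteq A_s(u_0)\cup A_s(u_1)$, and $A_j(u)\subseteq A_j(u_0)\cap A_j(u_1)$ for $j\ne s$.
3) A sink $u$ is labeled either with a coordinate at which every vector in $\bigcup_jA_j(u)$ is zero, or with a player $j$ for which $A_j(u)$ is empty.

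The next lemma is a version of the conversion in [3], and its last step is the recursion of [1]. We include a proof of the form that we need.

*Lemma 4:* Fix $k$. From a protocol graph with $S$ nodes and depth $D$, one can construct a circuit for $\mathrm{Th}_N$ of depth $O(D)$ in time polynomial in $S$ and $N$. The construction needs only the graph, the speakers and the labels.

*Proof:* A *table* $V$ assigns a node $V(\pi)$ to every map $\pi:[k]\to[k]$. There are $S^{k^k}$ tables. The *height* of a table is the greatest length of a path starting at one of its entries. For $c\in[k]$, put

$$Z_c(V)=\bigcap_{(\pi,j):\ \pi(j)=c}A_j(V(\pi)). \tag{25}$$

By induction on the height, we construct a circuit $g_V$ that vanishes on $\bigcup_cZ_c(V)$.

Suppose first that all entries are sinks. Start with $E=[k]$, and maintain the property that $Z_c(V)$ is empty for $c\notin E$. Choose a map $\pi$ with image $E$. If $V(\pi)$ is labeled with a coordinate $i$, take $g_V=z_i$. If it is labeled with a player $j$, then $Z_{\pi(j)}(V)$ is empty, so remove $\pi(j)$ from $E$ and repeat. If $E$ becomes empty, any variable will do.

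Now suppose the height is positive. Treat a sink as having speaker $1$ and both children equal to itself. Let $s_\pi$ be the speaker at $V(\pi)$. A *type* is a pair $(c,\beta)$, where $c\in[k]$ and $\beta$ assigns a bit to each map $\pi$. A vector $z$ *has* this type if $z\in Z_c(V)$ and

$$z\in A_{s_\pi}\big(V(\pi)_{\beta(\pi)}\big)\quad\text{whenever }\pi(s_\pi)=c. \tag{26}$$

By condition 2, every vector in $\bigcup_cZ_c(V)$ has at least one type.

Given $k$ types $(c_1,\beta_1),\dots,(c_k,\beta_k)$, define a table $V'$ as follows. For $\rho:[k]\to[k]$, let $\pi(j)=c_{\rho(j)}$. Then let $V'(\rho)$ be the child of $V(\pi)$ with index $\beta_{\rho(s_\pi)}(\pi)$. The table $V'$ has smaller height than $V$.

Suppose that $z$ has type $(c_a,\beta_a)$ and that $\rho(j)=a$. Then $\pi(j)=c_a$, so $z\in A_j(V(\pi))$. It follows that $z\in A_j(V'(\rho))$, by condition 2 if $j\ne s_\pi$ and by (26) if $j=s_\pi$. Hence $z\in Z_a(V')$. So $g_{V'}$ vanishes on all vectors that have one of the $k$ given types.

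We extend this to larger sets $\mathcal T$ of types. For $|\mathcal T|=k$, let $h_{\mathcal T}$ be the circuit just found. For $|\mathcal T|>k$, choose distinct $t_0,\dots,t_k\in\mathcal T$, and let $h_{\mathcal T}$ be a gate with inputs

$$h_{\mathcal T\setminus\{t_0\}},\ \dots,\ h_{\mathcal T\setminus\{t_k\}}. \tag{27}$$

A vector with a type in $\mathcal T$ makes at least $k$ of these inputs zero, so $h_{\mathcal T}$ vanishes on it. Let $g_V$ be $h_{\mathcal T}$ for the set of all types.

The number of types depends only on $k$, so each table adds a constant number of gates. For the table whose entries are all the root, $g_V$ has depth $O(D)$ and vanishes on $\mathcal Z$. Lemma 1 completes the proof. ■

*Theorem 4:* For every fixed $k\ge2$, the function $\mathrm{Th}_N$ has an explicit circuit of depth $O(\log N\log\log N)$.

*Proof:* We turn the protocol of Theorem 3 into a protocol graph of polynomial size.

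First, we define the protocol on arbitrary strings of announced bits. The analysis in Theorems 2 and 3 uses the inputs only through the following facts:

- the instances of Lemma 2 invoked there, directly or through Lemma 3;
- the relations (21) and (23);
- the agreement of $r_j(I,\eta;M)$ with the bits that player $j$ announces at the end.

Each fact concerns a bounded number of announcements by a single player, and can be tested in polynomial time. Test each fact as soon as its announcements have been made. If a test fails, stop and name the player concerned. As long as no test fails, the two proofs apply unchanged. Thus every string leads, within the bound (20), either to a named player or to a coordinate at which all players have announced $0$.

Second, we bound the memory of the protocol. Each active call stores its position in the procedure, its own pairs and readings, and the reading of each pair returned to it. Everything else from a finished call is discarded. The final pair, its reading and the final announced bits are also stored. All the tests can be performed on the stored data.

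A call to $\mathcal P_\ell$ stores a bounded number of pairs. By the grid property and (12), each can be described relative to the argument of the call with $O(\ell)$ bits. The argument itself is a pair stored by the caller. For fixed $k$, the readings also take $O(\ell)$ bits. At most one call is active for each $\ell$, so a whole configuration takes

$$O(L+L/2+\dots+1)=O(\log N) \tag{28}$$

bits.

Take as nodes the reachable configurations in which a bit is about to be sent or the protocol has stopped. There are polynomially many, and they can be listed by a search from the initial configuration. Every path from the root is a run of the protocol, so the graph is acyclic and has depth $O(\log N\log\log N)$.

Let $A_j(u)$ consist of the inputs in $\mathcal Z$ that agree with all bits of player $j$ stored in $u$. Condition 1 is clear. Condition 2 holds because a new bit splits only the speaker's set, and discarding bits can only enlarge the sets. If a test names player $j$, then no input agrees with that player's stored bits, so $A_j(u)$ is empty. If a coordinate is output, then a zero at that coordinate is stored for every player. Hence condition 3 holds, and Lemma 4 applies. ■

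*Remark 2:* For $k=3$, the framework of [2] turns a circuit of depth $d$ into a protocol of size $2^{O(d)}$ that is secure against an active adversary controlling fewer than a third of the parties; see [3, Section 1.2]. Theorem 4 lowers the cost of this method from $N^{O(\log N)}$ to $N^{O(\log\log N)}$.

*Remark 3:* For $k=2$, Theorem 4 gives an explicit monotone circuit for majority of depth $O(\log N\log\log N)$ that uses no expanders, samplers or sorting networks. It is deeper than the circuit of [11], but shallower than the depth $O(\log^{5/3}N)$ obtained in [12] in the search for a simple alternative to that circuit.

### E. When a Gap Is Allowed

Combining Theorem 4 with standard pairwise independent sampling gives logarithmic depth outside a narrow gap.

*Theorem 5:* Fix $k\ge2$, and let $1/N\le\gamma\le1/4$. There is an explicit circuit of depth

$$O\big(\log N+\log(1/\gamma)\log\log(1/\gamma)\big) \tag{29}$$

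that equals $\mathrm{Th}_N(z)$ whenever $|\mathrm{wt}(z)/N-1/k|\ge\gamma$. In particular, the depth is $O(\log N)$ for $\gamma=N^{-1/\log\log N}$.

*Proof:* By Theorem 4, we may assume that $N$ is large. Let $m$ be the least integer with $m\ge4k/\gamma^2$ and $m\equiv1\pmod k$. Let $p$ be the least prime with $p\ge\max\{m,2N/\gamma\}$. Both are polynomial in $N$.

For each $(a,b)\in\{0,\dots,p-1\}^2$, apply the circuit of Theorem 4 for $\mathrm{Th}_m$ to the variables with indices

$$1+\big(((a+bt)\bmod p)\bmod N\big),\qquad t=1,\dots,m. \tag{30}$$

For uniform $(a,b)$, the $m$ sampled bits are pairwise independent. Their common mean is within $N/p\le\gamma/2$ of $\mathrm{wt}(z)/N$.

Suppose that $z$ satisfies the gap condition. The function $\mathrm{Th}_m$ tests whether the fraction of ones exceeds $1/k$. By Chebyshev's inequality, the fraction of the $p^2$ outputs that differ from $\mathrm{Th}_N(z)$ is therefore at most

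$$\frac{1/(4m)}{(\gamma/2)^2}\le\frac1{4k}. \tag{31}$$

Repeat at most $k-1$ outputs so that their number is $1$ modulo $k$. Since $p\ge4k$, the fraction of wrong outputs remains at most $1/(2k)$. The fraction of ones among the outputs is then on the correct side of $1/k$, at distance at least $1/(2k)$.

Feed the outputs to the circuit in part 2 of Theorem 1. The result is $\mathrm{Th}_N(z)$. The total depth is $O(\log m\log\log m+\log p)$, which is (29). ■

*Remark 4:* At logarithmic depth, the gap in [2] is of order $1/\sqrt{\log N}$ for $k\ge3$. The sampling argument above, applied to the circuit of [3], would give $2^{-\Theta(\sqrt{\log N})}$. Theorem 5 gives $2^{-\Theta(\log N/\log\log N)}$.

## IV. Conclusion

In this work, we have shown that the $(n+1)$-out-of-$(kn+1)$ threshold can be built explicitly from $2$-out-of-$(k+1)$ gates in depth $O(\log n\log\log n)$. Hence binary search is not optimal for the common zero game, and for every fixed $k$ the optimal depth is $(\log n)^{1+o(1)}$. The saving comes from announcing counts on nested lattices and counting a wrap-around as progress.

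For $k\ge3$, it remains open whether the factor $\log\log n$ is necessary. In our scheme it is the number of layers, each of which costs $O(\log n)$ bits.

## References

[1] M. Hirt and U. Maurer, "Player simulation and general adversary structures in perfect multiparty computation," *Journal of Cryptology*, vol. 13, 2000.

[2] G. Cohen, I. B. Damgård, Y. Ishai, J. Kölker, P. B. Miltersen, R. Raz, and R. D. Rothblum, "Efficient multiparty protocols via log-depth threshold formulae," in *CRYPTO*, 2013.

[3] A. Kozachinskiy and V. Podolskii, "Multiparty Karchmer–Wigderson games and threshold circuits," in *Computational Complexity Conference*, 2020. arXiv:2002.07444.

[4] X. He and A. Yener, "Secure degrees of freedom for Gaussian channels with interference: Structured codes outperform Gaussian signaling," arXiv preprint, May 2009.

[5] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Transactions on Information Theory*, vol. 25, 1979.

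[6] D. Krithivasan and S. S. Pradhan, "Lattices for distributed source coding: Jointly Gaussian sources and reconstruction of a linear function," *IEEE Transactions on Information Theory*, vol. 55, 2009.

[7] G. S. Brodal and T. Husfeldt, "A communication complexity proof that symmetric functions have logarithmic depth," BRICS Report RS-96-1, 1996.

[8] A. Andersson, T. Hagerup, J. Håstad, and O. Petersson, "Tight bounds for searching a sorted array of strings," *SIAM Journal on Computing*, vol. 30, no. 5.

[9] M. Karchmer and A. Wigderson, "Monotone circuits for connectivity require super-logarithmic depth," *SIAM Journal on Discrete Mathematics*, vol. 3, 1990.

[10] L. G. Valiant, "Short monotone formulae for the majority function," *Journal of Algorithms*, vol. 5, 1984.

[11] M. Ajtai, J. Komlós, and E. Szemerédi, "An $O(n\log n)$ sorting network," in *ACM Symposium on Theory of Computing*, 1983.

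[12] N. Dobrokhotova-Maikova, A. Kozachinskiy, and V. Podolskii, "Towards simpler sorting networks and monotone circuits for majority," in *APPROX/RANDOM*, 2024.
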